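\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newcommand\oG{\overline{G}}
\newcommand\bbR{\mathbb R}
\newcommand\Id{\operatorname{Id}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Cr{\operatorname{Cr}}
\newcommand\bT{{}^{\mathrm b}T}
\newcommand\hp{\hat\pi}
\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fs{\mathfrak s}
\newcommand\cA{\mathcal A}
\newcommand\cN{\mathcal N}
\newcommand\cT{\mathcal T}
\newcommand\eu{\mathbin{\overline\cup}}

\begin{document}
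\title{Simplicial compactifications of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generalized product, b-fibration, reductive group, real rank,
pseudodifferential operator, manifold with corners}

\begin{abstract}
Melrose showed that a compact generalized product determines an algebra of
pseudodifferential operators, and conjectured that every real reductive group
with connected centre is covered by this theorem, in that it has a simplicial
compactification. We prove that a connected reductive group has one if and
only if each simple factor has real rank at most one. So the conjecture fails
for $\SL(3,\bbR)$. In higher rank even the first nine spaces cannot exist. In
rank one all the spaces are constructed, and the algebra is extended from
rapidly decreasing kernels to all polyhomogeneous kernels which are
square-integrable at infinity.
\end{abstract}

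\maketitle

\section*{Introduction}

The main theorem of Melrose's paper \cite{Mel}, Theorem~4 there, attaches an
algebra of pseudodifferential operators to each compact generalized product.
For a Lie group $G$ its hypothesis is that the spaces $G^k/G$ can be
compactified, for all $k$ at once, so that the projections become
b-fibrations and the diagonals become p-submanifolds. Such a \emph{simplicial
compactification} is exhibited in \cite{Mel} for compact groups, vector spaces
and the positive reals. It is conjectured there to exist for every real
reductive group with connected centre.

We determine exactly which reductive groups satisfy this hypothesis. By
Theorem~\ref{main} they are those with no simple factor of real rank greater
than one. Since $\SL(3,\bbR)$ has trivial centre, the conjecture is false. On
the other hand Melrose's theorem applies to all the groups
$\operatorname{SO}_0(n,1)$, $\operatorname{SU}(n,1)$, $\operatorname{Sp}(n,1)$
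and $F_{4(-20)}$. For these we also strengthen its conclusion. In
Theorem~\ref{algebra} the kernels need not vanish to infinite order at the
boundary. They may have any polyhomogeneous expansion there, subject to a sharp
integrability condition.

The closest earlier work is that of Albin, Dimakis and Melrose \cite{ADM}.
They construct the spaces with $k\le3$ for $\SL(2,\bbR)$ and
$\SL(2,\mathbb C)$, use them to study convolution, and remark without proof
that the construction extends to higher products. With Vogan \cite{ADMV} they
treat $k=2$ for semisimple groups. A pseudodifferential calculus on
$\SL(n,\bbR)$ is the subject of Behr's thesis \cite{Behr}. In algebraic
geometry Lafforgue \cite{Laf} compactified
$\operatorname{PGL}_r^k/\operatorname{PGL}_r$, and Faltings \cite{Fal} showed
that these compactifications are toroidal for $r=2$. The role of Mn\"ev's
universality theorem in \cite{Laf} suggests that incidence geometry should
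obstruct the conjecture in higher rank. However, singularities of one
particular compactification do not exclude others. The conjecture allows any
$C^\infty$ compactification, and no algebraicity or equivariance is assumed
below.

The obstruction is a holonomy, related to the projectivities of classical
projective geometry. Six elements of $G$ can move apart in such a way that the
limiting hexagon carries a rotation. When the rotation has finite order, the
hexagon is shadowed by a longer closed polygon, and the b-fibration condition
then forces the trace of the rotation to be stationary. Rational angles are
dense, so this contradicts Sard's theorem.

In rank one we add to each configuration the centres of all its triples and
take a closure. The centres are found by convexity, following Kempf and Ness
\cite{KN} and Douady and Earle \cite{DE}. The result has charts labelled by
trees, as do the spaces of Fulton and MacPherson \cite{FM}.

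The classification is stated in \S\ref{SC}, and the facts needed about
manifolds with corners are collected in \S\ref{MWC}. In \S\ref{TR} it is shown
that a normalized representation is smooth on any simplicial compactification.
This leads to the obstruction in \S\ref{HOL}. The construction in rank one is
prepared in \S\ref{DS} and \S\ref{BT} and carried out in \S\ref{TREE} and
\S\ref{PROJ}. The operator algebras are discussed in \S\ref{OPS}.

\section{Simplicial compactifications}\label{SC}

Let $G$ be a connected Lie group and put $J(k)=\{1,\dots,k\}$. A point of the
quotient $G^k/G$ by left translation is determined by the elements
$g_{ij}=g_i^{-1}g_j$, and $g_{12}$ identifies $G^2/G$ with $G$. (Right
translation is used in \cite{Mel}; inverting each $g_i$ converts one convention
to the other.) Each map $I:J(l)\to J(k)$ induces a structure map
\[
S_I:G^k/G\longrightarrow G^l/G,\qquad
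(g_1,\dots,g_k)\longmapsto(g_{I(1)},\dots,g_{I(l)}).
\]
A \emph{compactification} of a manifold is a compact manifold with corners
which has it as interior.

\begin{definition}
A \emph{simplicial compactification} of $G$ \cite[\S1]{Mel} consists of
compactifications $G[k]$ of $G^k/G$, $k\ge1$, such that each $S_I$ extends to
an interior b-map. The extension must be a simple b-fibration with connected
fibres if $I$ is injective, and a p-embedding if $I$ is surjective.

A \emph{weak compactification of level $n$} consists of compactifications
$G[k]$ for $k\le n$ only, such that the $S_I$ extend smoothly and those with
$I$ injective extend to b-fibrations, not necessarily simple.
\end{definition}

We write $\Pi_{ij}:G[k]\to G[2]$ for the extension of $g_{ij}$. The group $G$
is called \emph{reductive} if its Lie algebra $\fg$ is reductive and the
analytic subgroup of $[\fg,\fg]$ has finite centre. This includes the connected
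linear reductive groups and their finite covers.

\begin{theorem}\label{main}
For a connected real reductive group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ has a simplicial compactification.
\item $G$ has a weak compactification of level $9$.
\item Every simple ideal of $\fg$ has real rank at most one.
\end{enumerate}
\end{theorem}

Clearly (1) implies (2). That (2) implies (3) is Proposition~\ref{obstruction},
and that (3) implies (1) is Proposition~\ref{existence}.

\section{Manifolds with corners}\label{MWC}

We follow \cite[\S2]{Mel}; in particular boundary hypersurfaces are required to
be embedded. Local coordinates consist of boundary defining functions $x_i$ and
interior coordinates $y_j$. The bundle $\bT X$ has local basis
$x_i\partial_{x_i},\partial_{y_j}$. Its image in $T_wX$ is the tangent space
$T^0_wX$ to the open face through $w$. An interior p-submanifold is locally the
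zero set of some of the $y_j$, or equivalently of functions whose differentials
are independent on $T^0_wX$. It is the closure of its intersection with the
interior.

For an interior b-map $F$ one has locally $F^*x'_j=a_j\prod_ix_i^{e_{ij}}$ with
$a_j>0$ smooth. A surjective interior b-map is a \emph{b-fibration} if each
$x_i$ occurs in at most one of these products and $F_*$ is surjective on each
fibre of $\bT X$. It is \emph{simple} if all $e_{ij}\le1$. Each $a_j$ can be
absorbed into one of the $x_i$, after which surjectivity of $F_*$ says that the
$F^*y_j'$ can be taken to be among the interior coordinates. This is the normal
form used as the definition in \cite{Mel}. It shows that a b-fibration
$F:X\to X'$ is open, that its fibres over interior points are interior
p-submanifolds, and that
\begin{equation}\label{lift}
F_*(T_w^0X)=T^0_{F(w)}X'.
\end{equation}

\begin{lemma}\label{sard}
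If $\lambda$ is a smooth real function on an open set $O\subset X$ then
$\Cr(\lambda)=\{w\in O:d\lambda|_{T^0_wX}=0\}$ is closed in $O$, and
$\lambda(\Cr(\lambda))$ has measure zero.
\end{lemma}

\begin{proof}
Locally $\Cr(\lambda)$ is the common zero set of the
$x_i\partial_{x_i}\lambda$ and $\partial_{y_j}\lambda$. For the second claim
apply Sard's theorem on each open face.
\end{proof}

The next lemma is essentially in \cite[\S1]{ADMV}.

\begin{lemma}\label{free}
A smooth action of a compact Lie group on a compact manifold with corners which
is free on the interior is free. If it also preserves each boundary
hypersurface, then the quotient is a manifold with corners and the quotient map
is a principal bundle.
\end{lemma}

\begin{proof}
Average a vector field which points strictly inward at every boundary
hypersurface. The integral curve of the average starting at a boundary point
$w$ enters the interior and is fixed by the stabilizer of $w$. So this
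stabilizer is trivial. Interior p-submanifolds complementary to the orbits give
local trivializations, and averaged boundary defining functions descend to the
quotient.
\end{proof}

\begin{lemma}\label{criterion}
Let $G[k]$, $k\ge1$, be compactifications of the $G^k/G$. If all the $S_I$
extend smoothly, and those with $I$ injective extend to simple b-fibrations,
then the $G[k]$ form a simplicial compactification.
\end{lemma}

\begin{proof}
The extensions are functorial by density. Let $I:J(l)\to J(k)$ be injective. A
fibre of $S_I$ over an interior point is the closure of a copy of $G^{k-l}$, so
is connected. If some other fibre were separated by two disjoint open sets,
these would separate all nearby fibres, since $S_I$ is both open and closed. So
all fibres are connected.

Let $I:J(k)\to J(k-1)$ be surjective with $I(i)=I(j)$, $i\ne j$. Then $S_I$ has
a smooth left inverse. Its image is the closure of $\{g_{ij}=\Id\}$, which is
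the interior p-submanifold $\Pi_{ij}^{-1}(\Id)$. So $S_I$ is a p-embedding and
an interior b-map. Every surjection is a composite of such maps and
permutations, and every map is a surjection followed by an injection.
\end{proof}

\section{Translations and representations}\label{TR}

\begin{lemma}\label{action}
For a weak compactification of level at least $3$, left and right translation
extend to smooth actions of $G$ on $G[2]$.
\end{lemma}

\begin{proof}
The interior p-submanifold $D=\Pi_{12}^{-1}(\Id)\subset G[3]$ is the closure of
$\{g_{12}=\Id\}$. It is therefore the image of the structure map
$G[2]\to G[3]$ which repeats the first entry, and this map is a smooth inverse
to $\Pi_{23}|_D$. In particular, near a point of $D$ the exponents of the b-map
$\Pi_{23}$ form a permutation matrix. Since $\Pi_{12}$ supplies interior
coordinates normal to $D$, the map $(\Pi_{12},\Pi_{23})$ is a local
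diffeomorphism to $G\times G[2]$ along $D$.

Composing its local inverses with $\Pi_{13}$ extends multiplication smoothly to
a neighbourhood of each point $(\Id,z)$. These extensions agree by density, and
by compactness they are defined on $O\times G[2]$ for some neighbourhood $O$ of
$\Id$. As $O$ generates $G$, the left action extends. So does the right action,
because inversion is a structure map.
\end{proof}

From now on $G$ is reductive; see \cite{Knapp} for the structure theory used.
Let $Z$ be the identity component of the centre. Take a Cartan decomposition
$[\fg,\fg]=\fk\oplus\fp$ with involution $\theta$, a maximal abelian subspace
$\fa\subset\fp$ and a system of positive restricted roots. Let $\fn$ be the sum
of the positive root spaces $\fg_\gamma$ and put $\bar\fn=\theta\fn$. The
corresponding analytic subgroups are $K$, $A$, $N$ and $\bar N$. Then $K$ is
compact and $G=KZA^+K$, where $A^+$ is the closed positive chamber.

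Fix a non-compact simple ideal $\fh$, with the inner product given by $\theta$
and the Killing form. Let $v_0$ be a unit vector in the top exterior power of
$\fn\cap\fh$ and set
\[
V=\mathcal U(\bar\fn)v_0\subset\textstyle\bigwedge\fh .
\]
The line $\bbR v_0$ is preserved by $N$ and by the centralizer $L_0$ of $\fa$
in $G$, so $V$ is $G$-invariant. Denote this representation by $\pi$. Then $K$
acts orthogonally and $\fp$ acts symmetrically. The highest weight is the sum
of the positive roots of $\fh$, with multiplicities, and its weight space is
$\bbR v_0$. Let $P_0$ be the orthogonal projection onto this line. Using the
Hilbert--Schmidt norm, put
\[
\hp(g)=\pi(g)/\|\pi(g)\|.
\]

The proof of the next result produces a $C^\infty$ analogue of the open cell of
De~Concini and Procesi \cite{DP}.

\begin{proposition}\label{smooth}
If left and right translation extend to smooth actions on a compactification
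$\oG$ of $G$, then $\hp$ extends smoothly to $\oG$.
\end{proposition}

\begin{proof}
We work near a point $z\in\oG$. Using $K\times K$ we may assume that
$z=\lim s_i$ with $s_i\in ZA^+$, and that $t_\gamma=\lim s_i^{-\gamma}\in[0,1]$
exists for each positive root $\gamma$. Let $\fs\subset\fg\oplus\fg$ be the
isotropy algebra of $z$ for the action $(g,h)z=gzh^{-1}$. The isotropy algebra
of $s_i$ consists of the pairs $(\Ad(s_i)Y,Y)$, so in the limit $\fs$ contains
\begin{equation}\label{iso}
(H,H),\quad(X,t_\gamma X),\quad(t_\gamma\theta X,\theta X)
\qquad(H\in\fa,\ X\in\fg_\gamma,\ \gamma>0).
\end{equation}

We claim that $\fs\cap(\bar\fn\oplus\fn)=0$. This space is invariant under the
diagonal copy of $\fa$. So if it is non-zero it contains $(0,X)$ or
$(\theta X,0)$ for some $0\ne X\in\fg_\gamma$, $\gamma>0$. Now $X$ and
$\theta X$ generate a copy of $\mathfrak{sl}_2$. Bracketing twice with the
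third, respectively the second, element in \eqref{iso} shows that $\fs$ also
contains $(0,\theta X)$, respectively $(X,0)$. Then $X+\theta X\in\fk$ fixes
$z$ under the right or the left action of $K$, contrary to Lemma~\ref{free}.

Thus $(\bar n,n)\mapsto\bar nzn$ is an immersion at the identity, with tangent
space $W\subset T^0_z\oG$ isomorphic to $\bar\fn\oplus\fn$. Take a regular
$H\in\fa$ and let $\xi$ be the vector field generating conjugation by
$\exp(tH)$. It vanishes on $L_0$, hence at $z$, and its linearization at $z$
acts on $W$ as the invertible map $\ad H$. Choose functions $y_j$ whose
differentials restrict to a basis of $W^*$. The functions $\xi y_j$ have the
same property. So in a small neighbourhood $O$ of $z$ their common zeros form
an interior p-submanifold $S$ complementary to $W$, and
\begin{equation}\label{cell}
\bar N\times S\times N\ni(\bar n,s,n)\longmapsto\bar nsn\in\oG
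\end{equation}
is a diffeomorphism near $(\Id,z,\Id)$. Choose $O$ so that $S\cap G$ is
connected. It contains $L_0\cap O$, which is non-empty, and $L_0$ is a closed
submanifold of $G$ of dimension $\dim G-2\dim N=\dim S$. Hence $L_0\cap O$ is
open and closed in $S\cap G$, and $S\cap G\subset L_0$.

For $s\in S\cap G$ and $Y\in\bar\fn$, the right action of $Y$ at $s$ equals the
left action of $\Ad(s)Y\in\bar\fn$. The left action of $\bar\fn$ is pointwise
injective near $z$, so $\Ad(s)|_{\bar\fn}$ extends smoothly to $S$ near $z$.
Write $\pi(s)v_0=c(s)v_0$, where $c$ has constant sign on $S\cap G$. The space
$V$ has a basis of vectors $\pi(Y_1)\cdots\pi(Y_r)v_0$ with $Y_j\in\bar\fn$,
and
\[
\pi(s)\pi(Y_1)\cdots\pi(Y_r)v_0=c(s)\,\pi(\Ad(s)Y_1)\cdots\pi(\Ad(s)Y_r)v_0.
\]
So $\pi(s)/|c(s)|$ extends smoothly to $S$. It does not vanish, since it maps
$v_0$ to $\pm v_0$. By \eqref{cell}, $\hp$ is smooth near $z$.
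\end{proof}

\section{Holonomy in higher rank}\label{HOL}

In this section $\fh$ has real rank at least two. Choose simple restricted
roots $\alpha\ne\beta$ of $\fh$ which are not orthogonal. Define
$H_0\in\fa\cap\fh$ by $\alpha(H_0)=0$ and $\gamma(H_0)=1$ for the other simple
roots of $\fh$. Let $U$, $L$ and $\bar U$ be the analytic subgroups
corresponding to the positive, zero and negative eigenvalues of $\ad H_0$. Then
$L$ normalizes $U$ and $\bar U$.

Let $V_+$ be the top eigenspace of $\pi(H_0)$ and $P$ the orthogonal projection
onto it. Then $P$ commutes with $\pi(L)$, and by the definition of $V$ the
vectors $\pi(\ell)v_0$, $\ell\in L$, span $V_+$.

For $\gamma=\alpha,\beta$ fix an $\mathfrak{sl}_2$-triple
$X_\gamma\in\fg_\gamma$, $H_\gamma\in\fa$, $Y_\gamma\in\fg_{-\gamma}$. The
triple for $\alpha$ lies in the Lie algebra of $L$, so it defines a
representation of $\SL(2,\bbR)$ on $V_+$. This is non-trivial, since the
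highest weight is positive on $H_\alpha$. The trace of the rotation through
$\varphi$ in this representation is therefore a non-constant trigonometric
polynomial $\chi(\varphi)$.

\begin{lemma}\label{hexagon}
There is a continuous family $h_\varphi\in L$, $0\le\varphi\le\varphi_0$, with
$\varphi_0>0$, such that
\begin{enumerate}
\item $h_\varphi\in U\bar UU\bar UU\bar U$;
\item $\pi(h_\varphi^{-1})|_{V_+}$ has determinant $1$ and trace
$\chi(\varphi)$;
\item $h_\varphi$ has finite order for a dense set of $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $r\neq0$ and put $\tau=1+r^2$ and $d=\exp((\log\tau)H_\beta)$. The
identity
\[
\exp(rX_\beta)\exp(rY_\beta)=\exp(rY_\beta/\tau)\,d\,\exp(rX_\beta/\tau)
\]
holds in $\SL(2,\bbR)$, and hence in $G$ since $r$ is small. So
$d\in\bar UU\bar UU$. Moreover $\Ad(d)X_\alpha=\kappa X_\alpha$ with
$0<\kappa\ne1$. For $\ell=\exp(s(X_\alpha+Y_\alpha))$ set
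\[
h=d\,(\ell d^{-1}\ell^{-1})
=\exp\big(s(\kappa X_\alpha+\kappa^{-1}Y_\alpha)\big)
\exp\big(-s(X_\alpha+Y_\alpha)\big).
\]
The first expression shows that $h=\bar uh'$ with $\bar u\in\bar U$ and
$h'\in(U\bar U)^3$. Then $h=h'(h^{-1}\bar uh)$, and since $h\in L$ this
gives (1).

In $\SL(2,\bbR)$ the second expression has trace
$2-(\kappa+\kappa^{-1}-2)\sinh^2s$. For small $s\geq 0$ write this as
$2\cos\varphi$ and take $\varphi\ge0$ as the parameter. The matrix is conjugate
to a rotation through $\pm\varphi$, which gives (2). If this rotation has
finite order then so has $\Ad(h)$. Hence so has $h$, because the analytic
subgroup of $[\fg,\fg]$ has finite centre.
\end{proof}

\begin{proposition}\label{obstruction}
If $\fg$ has a simple ideal of real rank at least two, then $G$ has no weak
compactification of level $9$.
\end{proposition}

\begin{proof}
Suppose there is one. By Lemma~\ref{action} and Proposition~\ref{smooth},
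\[
\hp_{ij}=\hp\circ\Pi_{ij}\quad\text{and}\quad
C_{ij}=P\hp_{ij}|_{V_+}\in\operatorname{End}(V_+)
\]
are smooth on each $G[k]$. On the open set $O\subset G[6]$ where the six
factors below are invertible, define the holonomy and its trace by
\[
\Theta'=C_{21}^{-1}C_{23}C_{43}^{-1}C_{45}C_{65}^{-1}C_{61},\qquad
\Theta=\Theta'/|\det\Theta'|^{1/\dim V_+},\qquad\lambda=\tr\Theta.
\]
Fix $\varphi$ and $q\ge1$ such that $h=h_\varphi$ satisfies $h^q=\Id$. We shall
find a point of $\Cr(\lambda)$ at which $\lambda=\chi(\varphi)$.

\emph{The hexagon.} Write $h=u_1\cdots u_6$ with $u_j\in U$ for odd $j$ and
$u_j\in\bar U$ for even $j$. Set $f_j=u_1\cdots u_j$ for $j\in J(6)$, and
$f_{j+6}=f_jh$ for all $j\ge1$. Then $f_j^{-1}f_{j+1}$ lies in $U$ for even $j$
and in $\bar U$ for odd $j$. With $a=\exp(nH_0)$, where $n\to\infty$, put
\[
p_j=f_ja\ \ (j\text{ odd}),\qquad p_j=f_ja^{-1}\ \ (j\text{ even}).
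\]
Thus $p_{j+6}=p_jh$. For even $j$,
\begin{equation}\label{edges}
p_j^{-1}p_{j+1}=a^2\eta,\qquad p_j^{-1}p_{j-1}=\eta'a^2,\qquad
\eta,\eta'=\exp O(e^{-n}),
\end{equation}
since $\eta=a^{-1}ua$ and $\eta'=a\bar ua^{-1}$ for fixed $u\in U$ and
$\bar u\in\bar U$. So $\hp(p_j^{-1}p_{j\pm1})\to P/\|P\|$.

Pass to a subsequence along which $(p_1,\dots,p_6)$ converges to some
$w_\varphi\in G[6]$. At this point $\hp_{21}$, $\hp_{23}$, $\hp_{43}$,
$\hp_{45}$ and $\hp_{65}$ are all equal to $P/\|P\|$, while
$\hp_{61}=P\pi(h^{-1})/\|P\pi(h^{-1})\|$. Hence $w_\varphi\in O$ and
\begin{equation}\label{value}
\Theta(w_\varphi)=\pi(h^{-1})|_{V_+},\qquad\lambda(w_\varphi)=\chi(\varphi).
\end{equation}
Fix $v\in T^0_{w_\varphi}G[6]$. We must show that $d\lambda(v)=0$.

\emph{The outer polygon.} Take $H_1\in\fa$ on which all positive roots are
positive, and put $b=\exp(\sqrt nH_1)$, so that $\hp(b)\to P_0$. Given
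$\ell\in L$, consider the elements $r_j=p_j\ell b$, which have period $6q$ in
$j$. Label $r_j$ by $j'$, with $(6q+1)'=1'$. Write $j=\bar\jmath+6i$ with
$\bar\jmath\in J(6)$. Since $\ell b$ commutes with $a$ and
$\|\Ad(\ell b)^{-1}\|=e^{O(\sqrt n)}$, the formulas \eqref{edges} hold for the
$r_j$ with new $\eta,\eta'$ tending to $\Id$. So
\begin{equation}\label{limits}
\hp(r_j^{-1}r_{j\pm1})\to\frac P{\|P\|}\ \ (j\text{ even}),\qquad
\hp(p_{\bar\jmath}^{-1}r_j)\to\frac{\pi(h^i\ell)P_0}{\|\pi(h^i\ell)P_0\|}.
\end{equation}

For $2\le j\le6q-1$ let $I_j=J(6)\sqcup\{1',j',(j+1)'\}$. Along a further
subsequence the nine elements labelled by $I_j$ converge to a point
$w_j\in G[9]$, for every $j$. By \eqref{lift} we can lift $v$ to
$v_2\in T^0_{w_2}G[9]$. We can then choose successively
$v_{j+1}\in T^0_{w_{j+1}}G[9]$ with the same image as $v_j$ in the copy of
$G[8]$ labelled by $I_j\cap I_{j+1}$.

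For any two labels $\mu,\nu$, the $j$ with $\mu,\nu\in I_j$ form an interval.
When it is non-empty, $C_{\mu\nu}$ therefore has a well-defined first jet
\[
C_{\mu\nu}(w_j)+\epsilon\,dC_{\mu\nu}(v_j),\qquad\epsilon^2=0,
\]
independent of $j$. In the next step $C_{\mu\nu}$ and $\Theta$ denote such
jets.

\emph{Transport around the polygon.} Let $\mu',\nu'$ be adjacent labels of the
outer polygon, the first even and the second odd, and let $\mu,\nu\in J(6)$ be
their residues. These four labels lie in some $I_j$. The identity
$g_{\mu\nu}g_{\nu\nu'}=g_{\mu\mu'}g_{\mu'\nu'}$ shows that
$\hp_{\mu\nu}\hp_{\nu\nu'}$ and $\hp_{\mu\mu'}\hp_{\mu'\nu'}$ are positive
multiples of each other in the interior. By the limits computed above, neither
vanishes at $w_j$. So the factor, which is the ratio of their norms, is smooth
and positive near $w_j$.

Each of the four matrices satisfies $\hp=P\hp P$ at $w_j$. Hence the terms
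$P\hp(\Id-P)\cdot(\Id-P)\hp P$ in the two products vanish to second order, and
as jets
\[
C_{\mu\nu}C_{\nu\nu'}\sim C_{\mu\mu'}C_{\mu'\nu'}.
\]
Here $\sim$ means equality up to a unit of $\bbR[\epsilon]$. Since
$C_{\mu\nu}$ and $C_{\mu'\nu'}$ are invertible, we also have
$C_{\mu\nu}^{-1}C_{\mu\mu'}\sim C_{\nu\nu'}C_{\mu'\nu'}^{-1}$. Apply these two
relations alternately along the $6q$ edges of the outer polygon. This goes $q$
times round the hexagon, and gives
\begin{equation}\label{round}
\Theta^q\,C_{11'}=C_{11'}\,\Xi ,
\end{equation}
where $\Xi$ is a jet whose value at $\epsilon=0$ is scalar, by \eqref{limits}.

Write $\Theta=\Theta_0+\epsilon\Theta_1$ and $C_{11'}=B_0+\epsilon B_1$. By
\eqref{value}, $\Theta^q=\Id+\epsilon R$, where $R$ depends on $v$ but not on
$\ell$. By \eqref{limits}, $B_0$ has range $\bbR\pi(\ell)v_0$. So \eqref{round}
gives first $\Xi=\Id+\epsilon R'$ and then $RB_0=B_0R'$. Thus $\pi(\ell)v_0$ is
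an eigenvector of $R$.

This holds for every $\ell\in L$. The eigenvalue is continuous in $\ell$ and
takes finitely many values, so it is constant. These vectors span $V_+$, so $R$
is scalar. As $\det\Theta=1$ we have $\tr R=0$, and hence $R=0$. Finally
$R=\sum_{i=0}^{q-1}\Theta_0^i\Theta_1\Theta_0^{q-1-i}$, so
\[
0=\tr(\Theta_0R)=q\tr\Theta_1=q\,d\lambda(v).
\]

\emph{Conclusion.} We have $w_\varphi\in\Cr(\lambda)$ for a dense set of
$\varphi\in[0,\varphi_0]$. The values at these points of the six matrices
defining $\Theta$ lie in a compact subset of $\operatorname{GL}(V_+)$. So the
$w_\varphi$ lie in a compact subset of $O$. Since $\Cr(\lambda)$ is closed in
$O$, its image under $\lambda$ contains $\chi([0,\varphi_0])$. This is an
interval of positive length, contrary to Lemma~\ref{sard}.
\end{proof}

\section{The double space in rank one}\label{DS}

From here on, except in Proposition~\ref{existence}, $\fg=\fh$ is simple of
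real rank one. Let $\alpha$ be the simple root, define $H\in\fa$ by
$\alpha(H)=1$, and scale the inner product on $\fp$ so that $|H|=1$. Let $M$ be
the centralizer of $\fa$ in $K$, and let $w\in K$ satisfy $\Ad(w)H=-H$. Put
\[
a_t=\exp(-(\log t)H),\qquad Q=\dim\fg_\alpha+2\dim\fg_{2\alpha}.
\]
The eigenvalues of $\pi(H)$ are integers in $[-Q,Q]$, and the eigenspace for
$Q$ is $\bbR v_0$.

The map $(k,k',t)\mapsto ka_tk'$ identifies $(K\times_MK)\times(0,1)$ with
$G\setminus K$. Adding $t=0$ gives a compact manifold with boundary $\oG$, as
in \cite{ADM,ADMV}. Its boundary points are written $ka_0k'$. The matrix
$t^Q\pi(a_t)$ is polynomial in $t$, with value $P_0$ at $t=0$. So $\hp$ is
smooth on $\oG$, the function $x=\|\pi\|^{-1/Q}$ is a boundary defining
function, and
\begin{equation}\label{bdry}
\hp(ka_0k')=\pi(k)P_0\pi(k'),\qquad\log\|\pi(g)\|=Q\,d(K,gK)+O(1),
\end{equation}
where $d$ is the distance in $G/K$. Inversion is smooth on $\oG$, because
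\begin{equation}\label{inverse}
(ka_tk')^{-1}=k'^{-1}w\,a_t\,w^{-1}k^{-1}.
\end{equation}
By the Bruhat decomposition, $G$ is the disjoint union of the open set
$\Omega=\bar NMAN$ and $wMAN$. Since $\pi(w)v_0\perp v_0$,
\begin{equation}\label{bruhat}
P_0\pi(g)P_0\ne0\iff g\in\Omega.
\end{equation}

\begin{definition}
A sequence $z_1,\dots,z_r\in\oG$ is \emph{composable} if
$\hp(z_1)\cdots\hp(z_r)\ne0$.
\end{definition}

\begin{proposition}\label{double}
Left and right translation extend to smooth actions on $\oG$, whose generators
span $\bT\oG$. Multiplication extends smoothly to the open set of composable
sequences. On this set, with $c=\|\hp(z_1)\cdots\hp(z_r)\|$,
\begin{equation}\label{product}
\hp(z_1\cdots z_r)=c^{-1}\hp(z_1)\cdots\hp(z_r),\qquad
x(z_1\cdots z_r)=c^{-1/Q}x(z_1)\cdots x(z_r).
\end{equation}
\end{proposition}

\begin{proof}
Use coordinates $[\bar n,m,t,n]=\bar nma_tn$ on $\Omega$. The dilations
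$\delta_tn=a_t^{-1}na_t$ of $N$ and $\delta_t\bar n=a_t\bar na_t^{-1}$ of
$\bar N$ are smooth down to $t=0$, where they take the value $\Id$. If
$ng\bar n'=[\bar n_0,m_0,t_0,n_0]$ then
\begin{multline}\label{mult}
[\bar n,m,t,n]\,g\,[\bar n',m',t',n']\\
=[\bar n\,m(\delta_t\bar n_0)m^{-1},\ mm_0m',\ tt_0t',\
m'^{-1}(\delta_{t'}n_0)m'\,n'].
\end{multline}
The coordinates on the right are smooth down to $t=0$ and $t'=0$.

Let $k=[\bar n,m,\tau,n]$ and $k'=[\bar n',m',\tau',n']$ be elements of $K$
near $\Id$. Two applications of \eqref{mult} show that the coordinates of
$ka_tk'$ are smooth down to $t=0$, that the third is a positive smooth multiple
of $t$, and that at $t=0$ the others are $(\bar n,mm',n')$. Since
$\fk=\fm\oplus\{X+\theta X:X\in\fn\}$, these last are local coordinates on
$K\times_MK$. So $[\bar n,m,t,n]$, $t\ge0$, is a chart of $\oG$ near $a_0$.
Translating by $M$, it is a chart near each point of $Ma_0$.

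Formula \eqref{mult}, with first factor $\Id$, now shows that the left action
is smooth near $(\Id,a_0)$. By $K\times K$-equivariance it is smooth near
$\{\Id\}\times\oG$, and hence everywhere. Inversion gives the right action. At
$a_0$ the left action of $\bar NMA$ and the right action of $N$ produce
$\partial_{\bar n}$, $\partial_m$, $t\partial_t$ and $\partial_n$. So the
generators span $\bT\oG$ at $a_0$, and by equivariance at every boundary point.

By \eqref{bdry} and \eqref{bruhat}, two boundary points $k_1a_0k_2$ and
$k_3a_0k_4$ are composable exactly when $k_2k_3\in\Omega$. Then \eqref{mult},
with $g=k_2k_3$, extends the product smoothly to a neighbourhood of the pair.
This settles $r=2$, with \eqref{product} holding by continuity. The general
case follows by induction.
\end{proof}

\section{Balanced triples}\label{BT}

Define a smooth map $\Phi:\oG\to\fp$ by
\[
\langle\Phi(z),X\rangle=\langle\pi(X)\hp(z),\hp(z)\rangle,\qquad X\in\fp.
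\]
Then $\Phi(kzk')=\Ad(k)\Phi(z)$. Root vectors shift weights, so $\Phi(a_t)$ is
a multiple of $H$, and the coefficient is a weighted mean of the eigenvalues of
$\pi(H)$. Thus
\begin{equation}\label{moment}
|\Phi|\le Q,\qquad\Phi(ka_0k')=Q\Ad(k)H.
\end{equation}
On the boundary $\hp(z)$ has rank one, and $\Phi(z)$ depends only on its range.
So by \eqref{product},
\begin{equation}\label{direction}
z\in\partial\oG,\ (z,z')\text{ composable}\ \Longrightarrow\
zz'\in\partial\oG,\ \Phi(zz')=\Phi(z).
\end{equation}

\begin{definition}
A triple in $\oG$ is \emph{balanced} if $\Phi(z_1)+\Phi(z_2)+\Phi(z_3)=0$.
\end{definition}

\begin{lemma}\label{balanced}
\begin{enumerate}
\item In a balanced triple, two entries which lie in $\partial\oG$ have
different images under $\Phi$, and $(z_i^{-1},z_j)$ is composable for all
$i\ne j$.
\item For any triple, $X\mapsto\frac d{ds}\big|_{s=0}\sum_i\Phi(e^{sX}z_i)$ is
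an isomorphism of $\fp$.
\item For $g_1,g_2,g_3\in G$, the $g\in G$ for which
$(g^{-1}g_1,g^{-1}g_2,g^{-1}g_3)$ is balanced form a single coset in $G/K$,
which depends smoothly on the $g_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{moment}, the sum of two equal vectors of length $Q$ cannot be
cancelled by the third. A pair with an entry in $G$ is always composable. If
$z_i=k_ia_0k_i'$ and $z_j=k_ja_0k_j'$, then by \eqref{inverse} and
\eqref{bruhat} the pair $(z_i^{-1},z_j)$ fails to be composable only if
$k_i^{-1}k_j\in MAN\cap K=M$. In that case $\Phi(z_i)=\Phi(z_j)$. This
proves (1).

The function $s\mapsto\log\|e^{s\pi(X)}\hp(z)\|$ has derivative
$\langle\Phi(e^{sX}z),X\rangle$. Its second derivative at $s=0$ is
\[
2\|\pi(X)\hp(z)\|^2-2\langle\pi(X)\hp(z),\hp(z)\rangle^2\ge0,
\]
with equality only if $\pi(X)$ is scalar on the range of $\hp(z)$. Suppose
equality holds and $X\ne0$. As $\pi(X)$ is non-zero and trace-free, $z$ is a
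boundary point $ka_0k'$. Then $v_0$ is an eigenvector of $\Ad(k^{-1})X$, which
therefore normalizes $\fn$ and so lies in $(\fm+\fa+\fn)\cap\fp=\fa$. Hence
$\Phi(z)=\pm QX/|X|$. Three such vectors cannot have sum zero. So for a
balanced triple, and for any triple with an entry in $G$, the map in (2) has
positive definite quadratic form. These are the only triples for which (2) is
asserted or used.

It follows that $gK\mapsto\sum_i\log\|\pi(g^{-1}g_i)\|$ has positive definite
Hessian on $G/K$. It tends to infinity by \eqref{bdry}, so it has a unique
critical point, and this is non-degenerate. Being critical is the balancing
condition, which proves (3).
\end{proof}

\section{Trees}\label{TREE}

Let $\cN=\cN_k=J(k)\sqcup J(k)^3$. Its elements are called \emph{nodes}; those
in $J(k)$ are \emph{marked} and the others \emph{auxiliary}. Embed $G^\cN/G$ in
$\oG^{\cN\times\cN}$ by $y_{\mu\nu}=g_\mu^{-1}g_\nu$. Let $Y_k^\circ$ be the
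subset of $G^\cN/G$ on which
\begin{equation}\label{eqs}
\Phi(y_{\nu i_1})+\Phi(y_{\nu i_2})+\Phi(y_{\nu i_3})=0
\quad\text{for every }\nu=(i_1,i_2,i_3)\in J(k)^3,
\end{equation}
and let $Y_k$ be its closure in $\oG^{\cN\times\cN}$. The \emph{gauge group}
$G^\cN$ acts on $\oG^{\cN\times\cN}$ by
$y_{\mu\nu}\mapsto h_\mu y_{\mu\nu}h_\nu^{-1}$, and $K^\cN$ preserves $Y_k$.
Define
\begin{equation}\label{Gk}
G[k]=Y_k/K^{J(k)^3}.
\end{equation}
By Lemma~\ref{balanced}(3), $Y_k^\circ$ is a principal $K^{J(k)^3}$-bundle over
$G^k/G$.

Let $\cT$ be a tree with vertex set $\cN$. Paths in $\cT$ are always taken
without backtracking. A \emph{labelling} assigns an element $y_e\in\oG$ to each
oriented edge, reversal corresponding to inversion. So the labellings form a
product of copies of $\oG$. Let $W_\cT$ be the open, gauge-invariant set of
labellings which are composable along every path. Its interior is $G^\cN/G$. By
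Proposition~\ref{double}, products along paths extend all the $y_{\mu\nu}$
smoothly to $W_\cT$. Let $Y_\cT\subset W_\cT$ be the set of solutions of
\eqref{eqs}.

A gauge transformation at an auxiliary node $\nu$ affects only the equation
indexed by $\nu$, and its generators are tangent to the boundary. So by
Lemma~\ref{balanced}(2), applied to the balanced triples in \eqref{eqs},
\begin{equation}\label{transversal}
\begin{gathered}
\text{along $Y_\cT$ the differential of the left side of \eqref{eqs}}\\
\text{is invertible on the gauge directions $\fp^{J(k)^3}$.}
\end{gathered}
\end{equation}
Hence $Y_\cT$ is an interior p-submanifold of $W_\cT$, and is the closure of
$Y^\circ_k$ there. It is therefore identified with the open subset of $Y_k$ on
which the labelling $(y_e)$ lies in $W_\cT$. The transition maps between these
charts are products along paths, so are smooth.

\begin{lemma}\label{cover}
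The sets $Y_\cT$ cover $Y_k$.
\end{lemma}

\begin{proof}
In this proof bounds depend only on $G$ and $k$. Take $y\in Y_k^\circ$ and put
$o_\nu=g_\nu K\in G/K$. The balanced triples form a compact set, on which
$\|\hp(z_i^{-1})\hp(z_j)\|$, $i\ne j$, has a positive lower bound by
Lemma~\ref{balanced}(1). So by \eqref{bdry},
\begin{equation}\label{between}
d(o_i,o_\nu)+d(o_\nu,o_j)\le d(o_i,o_j)+O(1)
\end{equation}
whenever $i,j$ are two of the three entries of $\nu$.

The space $G/K$ has curvature bounded above by a negative constant, so is
$\delta$-hyperbolic. We use Gromov's approximation theorem
\cite[Chapitre~2, Th\'eor\`eme~12]{GH}: any $n$ points of a $\delta$-hyperbolic
space can be mapped to a metric tree so that distances change by at most a
constant depending on $\delta$ and $n$. Apply this to the $o_\nu$. By
\eqref{between}, the image of an auxiliary node is at bounded distance from all
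three sides of the triangle formed by its entries. It is therefore at bounded
distance from their median, and we move it to that median.

The images of the nodes now lie in the convex hull of the marked ones, and
include all its endpoints and branch points. Choose one node over each image
point and join those over consecutive image points by edges. Attach each
remaining node to the chosen node with the same image. This gives a tree $\cT$
on $\cN$ whose paths map monotonically to geodesics. Along any path
$\nu_0,\dots,\nu_r$ we thus have
\[
\textstyle\sum_id(o_{\nu_{i-1}},o_{\nu_i})\le d(o_{\nu_0},o_{\nu_r})+O(1).
\]
By \eqref{bdry}, this says that
$\|\hp(y_{\nu_0\nu_1})\cdots\hp(y_{\nu_{r-1}\nu_r})\|\ge c_k>0$. These
inequalities define a compact subset of $Y_\cT$. The union of these subsets
over the finitely many trees is closed and contains $Y_k^\circ$, so it is
$Y_k$.
\end{proof}

At a point $y\in Y_\cT$, call an edge $e$ \emph{long} if $y_e\in\partial\oG$.
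The functions $x_e=x(y_e)$, for the long edges, are the local boundary defining
functions of $Y_k$ at $y$. By \eqref{product},
\begin{equation}\label{monomial}
x(y_{\mu\nu})=a\prod_{e\subset[\mu,\nu]}x_e,\qquad0<a\in C^\infty(W_\cT),
\end{equation}
where $[\mu,\nu]$ is the path from $\mu$ to $\nu$. Removing an edge divides the
marked nodes into two subsets. This unordered pair is the \emph{split} of the
edge.

\begin{lemma}\label{splits}
At any $y\in Y_\cT$, both parts of the split of a long edge are non-empty, and
different long edges have different splits.
\end{lemma}

\begin{proof}
No long edge lies on two of the three paths from an auxiliary node to its
entries. Otherwise those paths would share an initial segment whose product is
in $\partial\oG$, and \eqref{direction} would contradict
Lemma~\ref{balanced}(1).

If one side of a long edge had no marked node, then all three paths from a node
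on that side would cross the edge. If two long edges had the same split, then
the component of $\cT$ between them would have no marked node, and two of the
three paths from a node in it would leave through the same long edge. Both are
excluded.
\end{proof}

\begin{proposition}
The space $G[k]$ in \eqref{Gk} is a compactification of $G^k/G$, and every
$S_I$ extends smoothly.
\end{proposition}

\begin{proof}
The charts $Y_\cT$ make $Y_k$ a compact manifold with corners, with interior
$Y_k^\circ$, once we know that its boundary hypersurfaces are embedded. At a
point with exactly one long edge, \eqref{monomial} shows that $i,j\in J(k)$ lie
in the same part of the split exactly when $y_{ij}\in G$. So the split is
independent of the chart, and is constant on the interior of each boundary
hypersurface. By Lemma~\ref{splits}, the local hypersurfaces through a point
have different splits. They therefore belong to different global hypersurfaces,
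as required.

Since $K$ is connected, $K^{J(k)^3}$ preserves each hypersurface, and
Lemma~\ref{free} applies to the quotient \eqref{Gk}.

A map $I:J(l)\to J(k)$ induces a map $\cN_l\to\cN_k$, and hence a map
$Y_k\to Y_l$. In charts this is given by products along paths, so it is smooth.
It is equivariant for the induced homomorphism $K^{J(k)^3}\to K^{J(l)^3}$, so
it descends to an extension of $S_I$.
\end{proof}

\section{The projections}\label{PROJ}

\begin{proposition}\label{fibration}
If $I$ is injective then $S_I:G[k]\to G[l]$ is a simple b-fibration.
\end{proposition}

\begin{proof}
The map is surjective, since its image is compact and contains the interior.
The remaining conditions are local, and $Y_k\to G[k]$ and $Y_l\to G[l]$ are
principal bundles. So it suffices to check them for $Y_k\to Y_l$. Regard
$\cN_l$ as a subset of $\cN_k$, and let $y\in Y_\cT$ have image
$y'\in Y_{\cT'}$. For an edge $e'$ of $\cT'$, let $[e']$ be the path in $\cT$
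with the same ends. Products along these paths define a smooth map $F$ from a
neighbourhood of $y$ in $W_\cT$ to $W_{\cT'}$, extending the given one. By
\eqref{monomial} it is an interior b-map with exponents $0$ and $1$.

We claim that a long edge $e$ of $\cT$ lies on at most one path $[e']$. Choose
$\tilde y\in Y_\cT$ near $y$ at which $e$ is the only long edge. If
$e\subset[e']$ then $e'$ is long at $F(\tilde y)$. Any $i,j\in J(l)$ separated
by $e'$ then have $\tilde y_{ij}\in\partial\oG$, so are separated by $e$. Both
parts of the split of $e'$ are non-empty, so this split is the restriction to
$J(l)$ of the split of $e$. By Lemma~\ref{splits} at $F(\tilde y)$, this
determines $e'$.

Next we show that $F_*$ maps onto $\bT_{y'}W_{\cT'}$, which has one summand for
each edge of $\cT'$. If $e'$ is long, let $e_1$ and $e_2$ be the first and last
long edges on $[e']$, possibly equal. Then
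$y'_{e'}=g\,y_{e_1}\cdots y_{e_2}\,g'$ with $g,g'\in G$. Translating $y_{e_1}$
on the left and $y_{e_2}$ on the right produces all left and right translations
of $y'_{e'}$. By the claim it changes no other label of $\cT'$. So by
Proposition~\ref{double} the range of $F_*$ contains the summand of each long
edge. It also contains the gauge directions at all nodes of $\cN_l$. These
project onto the sum of the remaining summands, because the remaining edges
form a forest with labels in $G$.

Finally, take a b-vector at $y'$ tangent to $Y_{\cT'}$ and lift it to $W_\cT$.
The lift satisfies the linearizations of the equations \eqref{eqs} with
$\nu\in J(l)^3$, since these are pulled back by $F$. By \eqref{transversal}, the
other linearized equations can be satisfied by adding gauge directions at
auxiliary nodes outside $\cN_l$. Those directions are annihilated by $F_*$, so
we obtain a lift tangent to $Y_\cT$.
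\end{proof}

\begin{proposition}\label{existence}
A connected reductive group $G$ whose simple ideals all have real rank at most
one has a simplicial compactification.
\end{proposition}

\begin{proof}
For a simple group of rank one this follows from Proposition~\ref{fibration}
and Lemma~\ref{criterion}. For a compact group there is nothing to compactify.
A vector space has a simplicial compactification by
\cite[Proposition~11]{Mel}; see also \cite{Kot}. Products of simplicial
compactifications are again such.

In general $G=\tilde G/\Gamma$, where $\tilde G$ is the product of $Z$ and the
analytic subgroups of the simple ideals, and $\Gamma$ is finite and central. As
$Z$ is the product of a torus and a vector space, the cases above provide
spaces $\tilde G[k]$. Let $\tilde K$ be the product of the torus and the groups
$K$ of the simple factors. It is connected and contains $\Gamma$. The group
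$\tilde K^k$ acts smoothly on $\tilde G[k]$; on the factors of rank one this is
the gauge action at the marked nodes.

So $\Gamma^k/\Gamma$ acts on $\tilde G[k]$ and preserves each boundary
hypersurface. On the interior the action is free, with quotient $G^k/G$. By
Lemma~\ref{free}, the quotient $G[k]$ is a compactification covered by
$\tilde G[k]$. The structure maps descend, those of injections to simple
b-fibrations, and Lemma~\ref{criterion} applies.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Pseudodifferential algebras}\label{OPS}

Let $G$ again be simple of real rank one, with $G[k]$ given by \eqref{Gk}. Let
$B_i$ be the union of the boundary hypersurfaces of $G[3]$ whose split
separates $i$ from the other two indices. These hypersurfaces are disjoint by
Lemma~\ref{splits}, so $B_i$ has a defining function $x_i$.

\begin{lemma}\label{density}
The map $y\mapsto y_{12}$ identifies $G[2]$ with $\oG$. On $G[3]$, the function
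$\Pi_{ij}^*x$ is a positive smooth multiple of $x_ix_j$ for $i\neq j$, and the
invariant density $dg_{12}\,dg_{23}$ is $(x_1x_2x_3)^{-Q}$ times a positive
smooth b-density.
\end{lemma}

\begin{proof}
For $k=2$ each auxiliary node $\nu$ has a repeated entry $i$, and
$y_{\nu i}\in G$ by Lemma~\ref{balanced}(1). So $Y_2=Y_\cT$, where $\cT$ joins
$1$ to $2$ and each $\nu$ to its repeated entry. By \eqref{transversal},
$y_{12}$ induces a local diffeomorphism $G[2]\to\oG$. This is a covering which
is bijective on the interiors, so it is a diffeomorphism. The claim about
$\Pi_{ij}^*x$ is \eqref{monomial}.

In the coordinates $ka_tk'$, with $r=-\log t$, Haar measure is a multiple of
\[
(\sinh r)^{\dim\fg_\alpha}(\sinh2r)^{\dim\fg_{2\alpha}}\,dr\,dk\,dk',
\]
so is $x^{-Q}$ times a positive smooth b-density. As $G$ is unimodular, the
invariant density on $G^\cN/G$ is the product of the Haar densities of the
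edges of $\cT$. It is therefore $\prod_ex_e^{-Q}$ times a positive smooth
b-density on $W_\cT$.

By \eqref{transversal}, the gauge action gives a map
$Y_\cT\times\fp^{J(k)^3}\to W_\cT$ which is a local diffeomorphism along
$Y_\cT\times\{0\}$. Use $G=K\exp\fp$ at each auxiliary node. The invariant
density then pulls back to the product of the invariant density on $G^k/G$,
Haar density on the fibres of $Y_k\to G[k]$, and a positive smooth density on
$\fp^{J(k)^3}$. Taking $k=3$ gives the last claim.
\end{proof}

In particular, the b-Jacobian of $(\Pi_{12},\Pi_{23})$ is a non-vanishing
smooth multiple of $x_2^Q$. So this generalized product is regular in the sense
of \cite[\S8]{Mel}.

For a $C^\infty$ index set $E\subset\mathbb C\times\mathbb N_0$ as in
\cite{Mel92}, let $\cA^E$ be the space of smooth functions on $G$ with a
polyhomogeneous expansion $\sum_{(z,j)\in E}a_{z,j}x^z(\log x)^j$ at
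$\partial\oG$. Let $\inf E$ be the least real part of an exponent, with
$\inf\emptyset=\infty$. The extended union of two index sets is
\[
E\eu F=E\cup F\cup\{(z,j+j'+1):(z,j)\in E,\ (z,j')\in F\}.
\]
Let $\Psi^m_c$ consist of the compactly supported convolution kernels of
invariant classical pseudodifferential operators of order $m$, and set
\[
\Psi^{m,E}=\Psi_c^m+\cA^E.
\]
When densities are trivialized by Haar measure, the spaces
$\Psi^{m,\emptyset}$ form the scalar algebra which \cite[Theorem~4]{Mel}
attaches to the $G[k]$. The following extension has the same form as Mazzeo's
composition formula for edge operators \cite{Maz}, and is deduced from the
triple space in the same way.

\begin{theorem}\label{algebra}
Let $G$ be connected and simple, with finite centre and real rank one. If
$\inf E+\inf F>Q$ then
\[
\Psi^{m,E}*\Psi^{m',F}\subset\Psi^{m+m',E\eu F},
\]
and principal symbols multiply. So the union of the $\Psi^{m,E}$ with
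$m\in\mathbb Z$ and $\inf E>Q/2$ is a filtered associative algebra with
identity. Neither strict inequality can be relaxed.
\end{theorem}

\begin{proof}
For two compactly supported kernels this is the classical calculus. If
$f\in\cA^E$, then $f(gz)$ and $f(zg)$ are polyhomogeneous on $G\times\oG$ with
index set $E$, since the actions are smooth. So convolution on either side with
a compactly supported distribution preserves $\cA^E$.

It remains to consider $f\in\cA^E$ and $f'\in\cA^F$, for which
\[
(f*f')\,dg=(\Pi_{13})_*\big(\Pi_{12}^*f\cdot\Pi_{23}^*f'\,dg_{12}\,dg_{23}\big).
\]
By Lemma~\ref{density} and the pull-back theorem of \cite{Mel92}, the
expression in brackets is a polyhomogeneous b-density. Its index sets are $E-Q$
at $B_1$, $E+F-Q$ at $B_2$ and $F-Q$ at $B_3$.

We use the following case of the push-forward theorem of \cite{Mel92}. Under a
simple b-fibration onto a manifold with boundary, a polyhomogeneous b-density
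pushes forward to a polyhomogeneous b-density, provided its index sets have
positive infimum at the hypersurfaces not mapped into the boundary. The
resulting index set is the extended union of those at the other hypersurfaces.
Here $B_1$ and $B_3$ are mapped into the boundary and $B_2$ is not, so the
condition is $\inf E+\inf F>Q$. Using a partition of unity, only one component
of each $B_i$ need be considered at a time. Thus $f*f'\in\cA^{E\eu F}$.

All terms other than the product of the compactly supported parts are smooth on
$G$, so principal symbols multiply. If $\inf E>Q/2$ then elements of $\cA^E$
are $O(x^s)$ for some $s>Q/2$. Such powers have finite triple convolutions by
what has just been proved, so associativity follows from Fubini's theorem.
Finally, $x(g^{-1})$ is comparable to $x(g)$, and $\int x^{s+s'}dg$ diverges
for $s+s'\le Q$. In that case the integral defining $x^s*x^{s'}$ diverges.
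\end{proof}

\end{document}
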